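# Algebraic Bounds on Impact Attenuation in 2D Hexagonal Granular Crystal Lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove bounds on the response of an uncompressed hexagonal packing of Hertzian beads to a point impact. The ternary collision approximation, and numerical fits over about a dozen beads, predict that the peak velocity decays geometrically with the bead number $n$. We show that this law fails at large distances. In the small-strain limit, and for every striking angle, some bead at a distance of order $n$ attains a speed of order at least $n^{-5/3}$. Algebraic lower bounds also hold along every line of observation, and an averaged algebraic upper bound holds along lines oblique to the rows. The radius of the front at time $t$ lies between constant multiples of $t^{3/4}$ and $t/(\log t)^{1/4}$. Finally, we prove that the full, geometrically nonlinear lattice has no traveling wave or traveling breather of finite energy.

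## I. Introduction

An uncompressed chain of elastic spheres carries no linear sound, but it does carry strongly localized solitary waves. These were discovered by Nesterenko [1], and their existence has been proved [2]. The same waves run along the rows of a square packing [3]. In a hexagonal packing, a moving bead pushes neighbors in more than one direction, so a pulse is expected to weaken. The rate at which it weakens determines how well the packing absorbs an impact.

This rate was studied by Leonard, Chong, Kevrekidis and Daraio [4]. Their ternary collision approximation (TCA) gives the peak speed of the $n$th bead along a row as
$$V_n=V_0\lambda^n,\qquad \lambda\approx0.8452,\tag{1}$$
where $V_0$ is the striking speed. They fitted formulas of the same type for other striking and observation angles, and compared them with experiments. Equation (1) is called a power law in [4], although it is exponential in the distance. The authors also argued, on physical and numerical grounds, that the lattice has no wave of constant speed.

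Later work has simulated other geometries [5], analyzed the precompressed lattice [6], and derived strongly nonlinear continuum models [7]. The existence theorems of [8, 9] for two-dimensional lattices concern plane waves, whose energy is infinite. We know of no proof of the nonexistence claim of [4], and of no rigorous bound on the attenuation rate.

In this paper we supply both. Sections III–V treat the small-strain limit, in which the TCA is formulated. They show that geometric decay is impossible along any line and that the mean speed of the front tends to zero. Section VI excludes traveling waves in the full model of [4]. No collision or continuum approximation is used. Our upper and lower bounds do not match, so the exact exponent remains open.

Several of the tools are classical. We use virial and Morawetz identities [10, 11], which have been applied to repulsive particle systems in [12]. We also use the test function method [13] and a selection of record indices of the kind introduced by Pliss [14]. The propagation of repulsive loads within cones is familiar from the statics of hexagonal packings [15].

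## II. Model

Let $e_j=(\cos\frac{j\pi}3,\sin\frac{j\pi}3)$, and label the beads by the infinite lattice $\Lambda=\mathbb Ze_0+\mathbb Ze_1$. Bead $x$ has position $X_x=x+q_x$. With all parameters scaled to unity, the model of [4] is
$$\ddot q_x=\sum_{y\sim x}\big[1-|X_x-X_y|\big]_+^{3/2}\,\frac{X_x-X_y}{|X_x-X_y|},\tag{2}$$
where $y$ runs over the six neighbors $x+e_j$. Initially $q=0$, and only bead $0$ moves. Its speed is $V_0$ and its direction is arbitrary.

The experiments of [4] have $V_0<2\times10^{-4}$ in these units. Setting $q(t)=V_0^{4/5}u(V_0^{1/5}t)$ and letting $V_0\to0$ gives the small-strain system
$$\ddot u_x=-\sum_{y\sim x}f_{xy}\,(y-x),\qquad f_{xy}=\delta_{xy}^{3/2},\quad \delta_{xy}=[d_{xy}]_+,\quad d_{xy}=(y-x)\cdot(u_x-u_y),\tag{3}$$
with unit striking speed. This system retains the Hertz law and the loss of contact. Only the contact normals are frozen, as they are in the TCA.

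The right side of (3) is Lipschitz on bounded sets of $\ell^2$, and
$$\tfrac12\sum_x|\dot u_x|^2+\tfrac25\sum_{xy}\delta_{xy}^{5/2}=\tfrac12,\tag{4}$$
where $xy$ runs over bonds. The solution is therefore global, with $\delta_{xy}<2$. On bounded sets, the rescaled right side of (2) differs from that of (3) by $O(V_0^{4/5})$. By Gronwall's inequality, each finite-time estimate below passes to (2), within a factor of two, once $V_0$ is small enough for that time interval.

We measure the response by the peak speed and the received impulse,
$$U_x(t)=\max_{s\le t}|\dot u_x(s)|,\qquad J_x(t)=\sum_{y\sim x}\int_0^tf_{xy}\,ds.$$
For $x\ne0$ we have $U_x\le J_x$. The number of steps from $0$ to $x=ie_0+je_1$ is $\langle x\rangle=\max(|i|,|j|,|i+j|)$, and $H_r(z)$ denotes the hexagon $\langle x-z\rangle\le r$. Unless stated otherwise, $C$ and $c$ are positive absolute constants that may change from line to line.

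Three elementary facts will be used repeatedly. The first is the virtual work identity: for any finitely supported vector field $w$,
$$\sum_xw_x\cdot\ddot u_x=\sum_{xy}f_{xy}\,(y-x)\cdot(w_y-w_x).\tag{5}$$

The second has no analog in the square packing. Call the bonds parallel to $e_0$ *horizontal* and the others *oblique*. By symmetry, any row direction can be taken as horizontal. Write $u=(\xi,h)$. In the triangle with vertices $x$, $y=x+e_0$ and $z=x+e_1$,
$$d_{xy}=2d_{xz}+2d_{yz}+\sqrt3\,(2h_z-h_x-h_y).$$
Consequently
$$f_{xy}\le C\Big(f_{xz}+f_{yz}+\max(|h_x|,|h_y|,|h_z|)^{3/2}\Big).\tag{6}$$
By reflection, (6) also holds when $z$ lies below $xy$. Note that only oblique bonds accelerate $h$.

The third is a differential inequality.

**Lemma 1.** *Let $S(0)=\dot S(0)=0$, let $\Phi(t),g(t)\ge0$, and let $\alpha,\beta\ge0$ be constants. If $\Phi\le\ddot S+g$ and $S\le\alpha+\beta\Phi^{2/3}$ on $[0,T]$, then*
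$$\int_0^{T/2}\Phi\le C\Big(\int_0^Tg+\frac\alpha T+\frac{\beta^3}{T^5}\Big).$$

*Proof.* Take $\zeta=(1-t/T)^6$, so that $\ddot\zeta=30T^{-2}\zeta^{2/3}$. Two integrations by parts give
$$\int\zeta\Phi\le\int g+\frac{30\alpha}T+\frac{30\beta}{T^2}\int(\zeta\Phi)^{2/3}.$$
By Young's inequality, the last term is at most $\frac12\int\zeta\Phi+C\beta^3T^{-5}$. Finally, $\zeta\ge2^{-6}$ on $[0,T/2]$. ∎

## III. Virial Estimate: An Algebraic Lower Bound on the Bead Velocity

A nearly motionless annulus of beads would confine the energy of the strike. It would then be under pressure, and would have to move. The following result quantifies this.

**Theorem 1.** *There is a constant $K$ such that, for every striking angle and every $n\ge8$, some bead with $n\le\langle x\rangle\le2n$ satisfies*
$$U_x(Kn^{4/3})>K^{-5}n^{-5/3}.$$

*Proof.* Let $K\ge1$, $T=Kn^{4/3}$ and $\kappa=n/T$, so that $n^2\kappa^6=K^{-6}$. Suppose that $|\dot u|\le\kappa^5$ on the annulus up to time $T$. Then $|u|\le Q:=n\kappa^4\le1$ there. The constants below do not depend on $K$.

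*Step 1: forces in the annulus.* Put
$$\omega_x=\Big((1-t/T)\,\big[\min(\langle x\rangle-n,\,2n-\langle x\rangle)\big]_+/n\Big)^3,\qquad \omega_{xy}=\max(\omega_x,\omega_y).$$
Since $|\omega_x-\omega_y|\le3\omega_{xy}^{2/3}/n\le3\omega_{xy}^{3/5}/n$, we have
$$(y-x)\cdot(\omega_yu_y-\omega_xu_x)\le-\omega_{xy}d_{xy}+3\kappa^4\omega_{xy}^{3/5}.$$
The sum $\sum\omega_xu_x\cdot\dot u_x$ vanishes at $t=0$ and at $t=T$. Integrating its derivative, and using (5) with $w=\omega u$, gives
$$\int_0^T\sum\omega_{xy}\delta_{xy}^{5/2}\le Cn^2T\kappa^{10}+3\kappa^4\int_0^T\sum\big(\omega_{xy}\delta_{xy}^{5/2}\big)^{3/5}.$$
By Young's inequality, the left side is at most $Cn^2T\kappa^{10}$.

We have $\omega_x\ge8^{-3}$ when $t\le T/2$ and $5n/4\le\langle x\rangle\le7n/4$. By Hölder's inequality, the bonds touching these beads transmit a total impulse of at most $Cn^2T\kappa^6$ during that time. Hence there is an integer $m\in[5n/4,7n/4]$ such that the sum $G$ of the forces on the bonds leaving $H=H_m(0)$ satisfies
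$$\int_0^{T/2}G\le CnT\kappa^6.$$

*Step 2: displacements in $H$.* Let $\Phi$ be the sum of the forces on the bonds inside $H$. Summing $d$ along the row from $x$ to the edge of $H$, in the direction $e_j$, gives $e_j\cdot u_x\le Q+\sum\delta$. Also $|u_x|\le2\max_je_j\cdot u_x$. Each row has $O(n)$ bonds, and each bond is used for $O(n)$ beads. Hölder's inequality and $\delta<2$ therefore yield
$$\sum_H|u_x|\le C\big(n^2Q+n^{5/3}\Phi^{2/3}\big),\qquad \sum_H|u_x|^2\le Cn^2\big(Q^2+\Phi\big).\tag{7}$$

*Step 3: potential energy.* For $S=\sum_Hx\cdot u_x$, identity (5) gives $\Phi\le\ddot S+2nG$. By (7), Lemma 1 applies on $[0,T/2]$ with $\alpha=Cn^3Q$ and $\beta=Cn^{8/3}$. All three terms in its conclusion are $O(Tn^2\kappa^6)$, so
$$\int_0^{T/4}\Phi\le CTK^{-6}.$$
The potential energy inside $H$ is at most $\Phi$.

*Step 4: kinetic energy.* For $I=\frac12\sum_H|u_x|^2$, identity (5) gives
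$$\sum_H|\dot u_x|^2\le\ddot I+2\Phi+QG.$$
Multiply by $(1-4t/T)^2$ and integrate by parts over $[0,T/4]$. Using (7) and $\kappa^2Q^2\le K^{-6}$, we obtain
$$\int_0^{T/8}\sum_H|\dot u_x|^2\le CTK^{-6}.$$

The mean energy of $H$ over $[0,T/8]$ is thus at most $CK^{-6}$. However, this energy starts at $1/2$, and it changes by at most $\kappa^5\int_0^{T/8}G\le CK^{-6}$. For large $K$ this is a contradiction. ∎

## IV. Decay Rate for Arbitrary Striking/Observation Angle Combinations

Theorem 1 does not say in which direction the signal leaves. To treat a prescribed direction, define an *observation line* to be a sequence of successively touching beads $x_0=0,x_1,x_2,\dots$ with $\langle x_n\rangle=n$. The straight $30^\circ$ line and the zigzag $0^\circ$ line of [4] are examples, and every ray is approximated by such a line. Like any shortest lattice path, an observation line takes its steps from two adjacent directions.

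### A. Lower bound

Call a bead $x\ne0$ *$T$-quiet* if $J_x(T)\le T^{-5}$. It then has $|\dot u_x|\le T^{-5}$ and $|u_x|\le T^{-4}$ up to time $T$, and it is $T'$-quiet for all $T'\le T$. A set is $T$-quiet if all its beads are. We show that a quiet path forces a whole hexagon to be quiet.

**Lemma 2.** *Let $\Gamma$ be a $T$-quiet shortest path of $L\ge5$ steps starting at $z$, with $\langle z\rangle>L$. Then $H_{L-4}(z)$ is $T/(CL^{12})$-quiet.*

*Proof.* Orient the lattice so that the steps of $\Gamma$ are $e_0$ or $e_1$. Write the beads of the sector spanned by these vectors as $z+ie_0+je_1$, with $i,j\ge0$. We first show, for any $L\ge1$, that those with $i+j\le L-1$ are $T/(CL^3)$-quiet.

The path has exactly one bead on each line $i+j=k\le L$, say at $j=j_k$. By the reflection that exchanges $e_0$ and $e_1$, it suffices to treat
$$D=\{i,j\ge0:\ i+j\le L,\ j>j_{i+j}\}.$$
If $x\in D$, then both lower neighbors $x-e_1$ and $x-e_2$ lie in $D\cup\Gamma$. All these beads start at rest.

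Let $\Phi$ be the sum of the forces on the oblique bonds touching $D$. Let $G$ be the sum of the forces on all bonds touching $\Gamma$, so that $\int_0^TG\le(L+1)T^{-5}$. Define the weight $w=L+1-j$ on $D$, with $w=0$ elsewhere, and put $S=-\frac2{\sqrt3}\sum w_xh_x$. By (5),
$$\ddot S=\sum_{\text{oblique}}f\,(w_{\rm lower}-w_{\rm upper}).$$
The coefficient is at least $1$ when the lower end is in $D$. It is at least $-L$ when only the upper end is in $D$, and then the lower end is in $\Gamma$. Hence $\Phi\le\ddot S+(L+1)G$.

Summing $d$ down each oblique row from $x\in D$ to $\Gamma$ gives
$$-e_1\cdot u_x\le Z,\qquad -e_2\cdot u_x\le Z,\qquad Z:=T^{-4}+L^{1/3}\Phi^{2/3}.$$
It follows that
$$-h_x\le2Z,\qquad \xi_x\le2Z+\sqrt3\,h_x.\tag{8}$$
Thus $S\le CL^3Z$, and Lemma 1 yields $\int_0^{T/2}\Phi\le CL^{10}T^{-5}$. In particular, $|h|\le CL^{10}T^{-4}$ on $D\cup\Gamma$ up to time $T/2$.

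It remains to bound the two horizontal forces on a bead $x\in D$ with $i+j\le L-1$. The triangle $x,\ x+e_0,\ x-e_2$ lies in $D\cup\Gamma$, so (6) gives
$$\int_0^{T/2}f_{x,x+e_0}\le CL^{15}T^{-5}.$$
For the other bond, the equation of motion gives $f_{x,x-e_0}\le\ddot\xi_x+f_{x,x+e_0}+\Phi$. Multiply by $(1-2t/T)^2$ and integrate over $[0,T/2]$. The first term on the right becomes $8T^{-2}\int\xi_x$, which is at most $CL^{10}T^{-5}$ by (8) and Hölder's inequality. Altogether $J_x(T/4)\le CL^{15}T^{-5}$, which proves the claim for this sector.

The two edges of the sector are now quiet paths of $L-1$ steps from $z$, and they also belong to the adjacent sectors. Three further applications of the claim, in each sense of rotation, cover $H_{L-4}(z)$. ∎

Lemma 2 implies a doubling property. If $r\ge4$ and $\langle z\rangle>3r$, then
$$H_r(z)\text{ is }T\text{-quiet}\quad\Longrightarrow\quad H_{2r}(z)\text{ is }T/(Cr^{12})\text{-quiet}.\tag{9}$$
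Indeed, each vertex $z+re_j$ starts a straight path of $r+4$ steps inside $H_r(z)$, and the six hexagons $H_r(z+re_j)$ cover $H_{2r}(z)$.

**Theorem 2.** *There is a constant $C_*$ with the following property, for every striking angle and every observation line. Let $n\ge64$, $8\le\ell\le n$ and*
$$T=n^{C_*\log(2n/\ell)}.$$
*Then one of the beads $x_n,\dots,x_{n+\ell}$ receives an impulse greater than $T^{-5}$ by time $T$. By that time, one of its contacts has carried a force of at least $T^{-6}/6$, and this bead or a neighbor has reached a speed of at least $T^{-5}/8$.*

*Proof.* Suppose that all these beads are $T$-quiet. Put $r_*=\lfloor n/8\rfloor$, and apply Lemma 2 at $x_n$ with $L=\min(\ell,r_*)$. After $O(\log(2n/\ell))$ applications of (9), the hexagon $H_{r_*}(x_n)$ is quiet.

Each further application of (9) lets us move the center of this hexagon by up to $r_*$ steps. A bounded number of such moves reaches any bead of the annulus $n\le\langle x\rangle\le2n$, with all centers staying in the annulus.

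Every application divides the time by at most $Cn^{12}$. If $C_*$ is large enough, the whole annulus is therefore $Kn^{4/3}$-quiet, which contradicts Theorem 1.

An impulse above $T^{-5}$ requires a force above $T^{-6}/6$ at one of the six contacts. The overlap there exceeds $T^{-4}/4$, so one of the two beads has moved by more than $T^{-4}/8$. This gives the bound on the speed. ∎

With $\ell=n$, every stretch $x_n,\dots,x_{2n}$ receives a signal of size at least $n^{-C}$ by time $n^C$. With $\ell=8$, any nine consecutive beads include one whose peak force is at least $e^{-C\log^2n}$.

In the TCA, the speeds of the beads on and beside the line decay like $\lambda^n$. The forces decay like $\lambda^{6n/5}$, and the arrival times grow like $\lambda^{-n/5}$. Theorem 2 rules out each of these three predictions at large $n$, whatever the value of $\lambda<1$.

### B. Upper bound

Let $\mathcal C=\{ae_1+be_2:\ a,b=0,1,2,\dots\}$ be the upward cone, and define
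$$\|x\|=\max_j\,e_j\cdot x,\qquad \gamma(x)=2|e_0\cdot x|-\|x\|.$$
The norm satisfies $\|e_j\|=1$ and $\|x\|\le\langle x\rangle\le\frac43\|x\|$. The function $\gamma$ is 3-Lipschitz in this norm, and $\gamma\le0$ on $\mathcal C$. Call a family of oblique bonds *independent* if $\gamma(y-y')>0$ whenever $y$ and $y'$ are ends of different bonds of the family.

**Lemma 3.** *Let $1\le W\le R$. Suppose that an independent family lies within distance $W$ of a polygonal line of length at most $3R$. In any time interval of length $s$, the family transmits a total impulse of at most*
$$C\big(R^{1/2}W^{1/2}+sR^{2/5}W^{-3/5}\big).$$

*Proof.* Let $y_i$ be the upper ends of the bonds. Put $\phi(ae_1+be_2)=[1-(a+b)/W]_+$ on $\mathcal C$, with $\phi=0$ elsewhere, and let $w_x=\max_i\phi(x-y_i)$. The support of $w$ has at most $CRW$ beads.

Going up any oblique bond, $w$ decreases by at most $1/W$. On a bond of the family it rises from $0$ to $1$, by independence. For $M=\frac2{\sqrt3}\sum w_x\dot h_x$, identity (5) therefore gives
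$$\sum_{\rm family}f\le\dot M+\frac1W\sum_{w_{\rm lower}>0}f.$$
By (4) and Hölder's inequality, $|M|\le C(RW)^{1/2}$, and the last sum is at most $C(RW)^{2/5}$. Integration in time completes the proof. ∎

**Theorem 3.** *Suppose that an observation line never takes more than $p$ equal steps in succession. Then, for $n\le t\le n^{6/5}$,*
$$\frac1n\sum_{k=1}^nU_{x_k}(t)\le\frac1n\sum_{k=1}^nJ_{x_k}(t)\le Cp\;n^{-1/11}\Big(\frac tn\Big)^{5/11}.$$
*On a straight row, the same bound with $p=1$ holds for the impulses through the four side contacts.*

*Proof.* Let the steps be $e_0$ and $e_1$. If $l-k\ge7(p+1)$, then $x_l-x_k=ae_0+be_1$ with $a\ge7$, and so $\gamma(x_l-x_k)\ge a\ge7$. Moving each of the two beads by one step changes $\gamma$ by at most $6$. The oblique bonds touching $x_1,\dots,x_n$ thus fall into $28(p+1)$ independent families.

Apply Lemma 3 to each family, with $R=n$ and $W=t^{10/11}n^{-1/11}$. This also covers a straight row along $e_0$. In the other case, exchanging $e_0$ and $e_1$ accounts for the remaining bonds. ∎

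For example, suppose that the peak speeds on the $0^\circ$ line behave like $n^{-a}$, with $0\le a<1$. Suppose also that the peaks arrive at times of order $n^{1+a/5}$, as Hertzian scaling predicts. Theorem 3 then requires $-a\le(a-1)/11$, that is, $a\ge1/12$.

## V. Arrival Times: Slowing of the Wave Front

A bound along fixed lines does not exclude a fast pulse that follows a winding path. We therefore consider the whole front, with radius
$$\mathcal R(T)=\max\{\langle x\rangle:\ U_x(T)\ge T^{-6}\}.$$
The threshold is far below the speed $cT^{-5/4}$ supplied by Theorem 1, so weak precursors count as part of the front.

**Theorem 4.** *For every striking angle and all large $T$,*
$$c\,T^{3/4}\le\mathcal R(T)\le\frac{C\,T}{(\log T)^{1/4}}.$$

The lower bound is Theorem 1 with $n=\lfloor(T/K)^{3/4}\rfloor$. For the upper bound, we show that the guaranteed crossing time per unit length nearly doubles from each length scale to the next.

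Fix a large $T$ and put $\eta=T^{-6}$. Let $\tau(x)\in(0,\infty]$ be the first time at which $J_x=\eta$, except that $\tau(0)=0$. Let $B_r(x)$ be the ball $\|y-x\|\le r$. Call $x$ *$r$-admissible* if $\|x\|>r$ and $\tau(x)\le T$. For such a bead, define the crossing time
$$s_r(x)=\tau(x)-\min_{B_r(x)}\tau.$$

### A. The smallest scale

**Lemma 4.** *Let $\rho=\lceil5\log\log T\rceil+1$, let $x$ be $\rho$-admissible, and put $s=s_\rho(x)$. Then $s\ge c$. Moreover, whichever row direction is horizontal, some oblique bond touching $B_\rho(x)$ transmits an impulse of at least $cs^{-5}$ during $[\tau(x)-s,\tau(x)]$.*

*Proof.* For $0\le k\le\rho$, let $A_k\ge\eta$ be the maximum of $J_y(\tau(x))$ over $y\in B_{\rho-k}(x)$. On that ball, $|u|\le T\eta$ up to time $\tau(x)-s$, and $|u|\le T\eta+sA_k$ up to time $\tau(x)$. Hence
$$A_{k+1}\le CT(T\eta)^{3/2}+Cs^{5/2}A_k^{3/2}.$$
For large $T$ the first term is at most $\eta/2$, so $A_{k+1}\le C_1s^{5/2}A_k^{3/2}$. The numbers $\beta_k=C_1^2s^5A_k$ then satisfy $\beta_{k+1}\le\beta_k^{3/2}$.

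If $\beta_1\le1/2$, then
$$A_\rho/A_1\le2^{1-(3/2)^{\rho-1}}\le2^{1-\log^2T}.$$
This is impossible, because $A_\rho\ge\eta$ and $A_1\le CT$. Thus $A_1\ge cs^{-5}$. Since $A_1\le\eta+Cs$ and $\eta s^5\le1/T$, it follows that $s\ge c$.

Let $\alpha$ be the largest of the oblique impulses in the statement. Then $|h|\le T\eta+4s\alpha$ on $B_\rho(x)$ up to time $\tau(x)$, and (6) gives
$$A_1\le2\eta+C\alpha+Cs^{5/2}\alpha^{3/2}.$$
Multiplying by $s^5$ shows that $s^5\alpha\ge c$. ∎

### B. Passage to larger scales

Let $P(r,\sigma)$ be the statement that $s_r(x)\ge\sigma r$ for all $r$-admissible $x$.

For an $R$-admissible bead $x$ and $r\le R$, define the *$r$-chain* from $x$ as follows. Put $y_0=x$, and let $y_{i+1}$ minimize $\tau$ on $B_r(y_i)$. Stop at the first index $N$ with $\|y_N-x\|>R-r$. The beads $y_i$ with $i<N$ are $r$-admissible, and
$$\sum_{i<N}s_r(y_i)\le s_R(x).\tag{10}$$
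If $P(r,\sigma)$ holds with $\sigma>0$, the chain is finite, and $N\ge\lfloor R/r\rfloor$. Hence $P(r,\sigma)$ implies $P(R,\sigma/2)$ for every $R\ge r$.

**Lemma 5.** *Let $r\ge(\log T)^{130}$ and $0<\sigma\le\log T$. Then $P(r,\sigma)$ implies $P(r^{12},1.9\sigma)$.*

*Proof.* Put $R=r^{12}$, and suppose that $s_R(x)<1.9\sigma R$. By (10), the $r$-chain from $x$ has $N\le1.9R/r$ steps. Orient the lattice so that $e_0\cdot(y_N-x)>R-r$, and set
$$g_i=e_0\cdot(y_i-x)-0.51\,ir.$$
Then $g_0=0$, $g_N\ge0.03R$ and $g_{i+1}-g_i\le0.49r$. So $g$ reaches a new maximum at least $0.06R/r$ times.

From these record indices, discard $N$ and those with $s_r(y_i)>100\sigma r$. By (10), the latter number at most $0.019R/r$, so at least $0.03R/r$ indices remain. Any two remaining indices $i<k$ satisfy
$$e_0\cdot(y_k-y_i)\ge0.51(k-i)r,\qquad \|y_k-y_i\|\le(k-i)r.$$
Therefore $\gamma(y_k-y_i)\ge0.02r$.

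From each remaining $y_i$, follow the $\rho$-chain inside $B_r(y_i)$ for $\lfloor0.002r/\rho\rfloor$ steps. By (10), one of these steps takes a time of at most $C\sigma\rho\le C\log^2T$. Lemma 4 then provides an oblique bond in $B_{0.003r}(y_i)$ that transmits an impulse of at least $c(\log T)^{-10}$. All these impulses occur during $[\tau(x)-s_R(x),\tau(x)]$.

The selected bonds are independent, because $0.02r>3\times0.006r$. They lie within distance $r$ of the polygonal line through the $y_i$, whose length is less than $3R$. Lemma 3, with $W=R^{9/11}$, gives
$$cR^{11/12}(\log T)^{-10}\le CR^{10/11}\log T.$$
This means $r^{1/11}\le C(\log T)^{11}$, which is false for large $T$. ∎

*Proof of the upper bound in Theorem 4.* By Lemma 4, $P(\rho,c/\rho)$ holds. Hence so does $P(r_0,\sigma_0)$, with $r_0=(\log T)^{130}$ and $\sigma_0=c/(2\rho)\le1$.

Let $k$ be the largest integer with $r_0^{12^k}\le\sqrt T$. Then
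$$\frac{c\log T}{\log\log T}\le12^k\le\log T.$$
Lemma 5 can therefore be applied $k$ times. It yields $P(R,\sigma_k/2)$ for all $R\ge\sqrt T$, where $\sigma_k=1.9^k\sigma_0$. Since $1.9^4>12$, we have $\sigma_k\ge(\log T)^{1/4}$ for large $T$.

If $U_x(T)\ge T^{-6}$, then $\tau(x)\le T$. If also $\|x\|\ge2\sqrt T$, the choice $R=\|x\|/2$ gives $T\ge s_R(x)\ge\sigma_k\|x\|/4$. ∎

## VI. Absence of Traveling Waves in the Full Model

We now return to Eq. (2), with no restriction on the amplitude. In this section $f_{xy}=[1-|X_x-X_y|]_+^{3/2}$, and constants may depend on the solution. As (2) requires, the centers of neighboring beads never coincide.

**Theorem 5.** *Let $q$ solve (2) for all $t\in\mathbb R$ with bounded energy, and let $q_x(t)\to0$ as $t\to-\infty$ for each $x$. Suppose that one of the following holds:*

*(a) $q_{x+a}(t+\theta)=q_x(t)$ for some $\theta>0$ and some nonzero $a\in\Lambda$;*

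*(b) $q_x(t)=\Pi(x-tv)$ for some $v\ne0$ and some $\Pi\in C^1(\mathbb R^2;\mathbb R^2)$.*

*Then $q\equiv0$.*

Case (a) includes traveling breathers. Both cases allow the wave to leave a permanent displacement behind it.

*Proof.* Let $\nu$ be a unit vector perpendicular to $a$ or $v$, and let $Y_x=\nu\cdot X_x$. Define the nonnegative density
$$\Psi_x=\frac{\dot Y_x^2}{\cosh^2Y_x}+\frac12\sum_{y\sim x}f_{xy}\frac{(Y_x-Y_y)(\tanh Y_x-\tanh Y_y)}{|X_x-X_y|}.$$
For a finitely supported weight $0\le\chi\le1$, put $M=\sum\chi_x\dot Y_x\tanh Y_x$. Differentiating and grouping the terms by bonds gives
$$\sum_x\chi_x\Psi_x\le\dot M+\sum_{xy}f_{xy}|\chi_x-\chi_y|.$$
Let $\chi=1$ within unit distance of a segment of length $O(N)$, and let it fall linearly to zero over a further distance $W=N^{9/11}$. Its support has $O(NW)$ beads. As in Lemma 3, over any time interval of length $O(N)$,
$$\int\sum_x\chi_x\Psi_x\,dt\le C(NW)^{1/2}+\frac{CN}W(NW)^{2/5}\le CN^{10/11}.\tag{11}$$

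Suppose that $\Psi_x(t)>0$ for some $x$ and $t$. In case (a), the same positive contribution to (11) recurs at the beads $x+ka$, near the times $t+k\theta$, for $0\le k\le N$.

In case (b), $\Psi$ is a function of $x-tv$ that is continuous near the given point. By Kronecker's theorem, for any $\varepsilon>0$ a positive proportion of the points $kv/|v|$ lie within $\varepsilon$ of lattice vectors $a_k$. For small $\varepsilon$, the beads $x+a_k$ are distinct, and each contributes a fixed positive amount near the time $t+k/|v|$.

In both cases the left side of (11) is at least $cN$, which is impossible for large $N$. Hence $\Psi\equiv0$. It follows that $Y_x\equiv\nu\cdot x$, and that only bonds perpendicular to $\nu$ can carry a force.

If such bonds exist, take them to be horizontal, so that $q=(\xi,0)$. Consider a triangle $x$, $y=x+e_0$, $z=x+e_1$. Its oblique bonds are never compressed, so
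$$|\tfrac12+\xi_z-\xi_x|\ge\tfrac12,\qquad |\tfrac12+\xi_y-\xi_z|\ge\tfrac12.$$
Both expressions inside the absolute values tend to $\frac12$ as $t\to-\infty$. By continuity they are always at least $\frac12$. Adding them shows that $xy$ is never compressed either.

All forces therefore vanish. Each $q_x$ is affine in $t$ and tends to zero as $t\to-\infty$, so $q\equiv0$. ∎

## VII. Conclusions and Future Challenges

We have proved that the uncompressed hexagonal lattice has no traveling wave of finite energy, as anticipated in [4]. In the small-strain limit, the mean speed of an impact front tends to zero. The attenuation is nevertheless far weaker than Eq. (1) predicts, since a signal of algebraic size arrives in polynomial time along every observation line. This does not conflict with the fits of [4], which cover short distances. It shows that they cannot be extrapolated to large crystals.

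The sharp exponents remain unknown. A heuristic, which we have not proved, treats the front as a ring of fixed thickness that keeps a fixed share of the energy. It gives peak speeds of order $n^{-1/2}$ and $\mathcal R(t)\sim t^{10/11}$, both consistent with our bounds. A natural next step is to replace the logarithm in Theorem 4 by a power. It would also be useful to include walls, and to extend Theorems 1–4 to Eq. (2) uniformly in the distance at a fixed striking speed. The latter would require control of the contact normals far behind the front.
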